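\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{eucal}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myque}[mydef]{Question}

\theoremstyle{remark}
\newtheorem{mybem}[mydef]{Remark}

\theoremstyle{plain}
\newtheorem{mysen}[mydef]{Theorem}
\newtheorem{mylem}[mydef]{Lemma}
\newtheorem{myfact}[mydef]{Fact}
\newtheorem{myclaim}{Claim}
\newtheorem{mysenx}{Theorem}

\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Coll}{Coll}

\newcommand{\dA}{\mathbb{A}}
\newcommand{\dM}{\mathbb{M}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\uhr}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}

\title[A Short Construction of Disjoint Stationary Sequences]{A Short Construction of Disjoint Stationary Sequences on an Interval of Cardinals}
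\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 03E05, Secondary: 03E35, 03E55}
\keywords{Disjoint stationary sequences, Internal approachability, Mitchell forcing}

\begin{document}

\begin{abstract}
Starting from countably many Mahlo cardinals, Jakob forced that every $\aleph_{n+2}$ carries a disjoint stationary sequence and that internal stationarity differs from internal clubness for sets of every size $\aleph_{n+1}$. We give a short, self-contained proof of both results. We use one Mitchell forcing for the whole interval and obtain the required stationary sets by letting a Cohen real choose a branch through a binary tree of conditions. The second result then follows by a combinatorial argument in the final model.
\end{abstract}

\maketitle

\section{Introduction}

Building on his work with Friedman on disjoint club sequences (see \cite{FriedmanKrueger}), Krueger introduced \emph{disjoint stationary sequences} in \cite{Krueger}. Such a sequence on $\mu^+$ assigns pairwise disjoint stationary sets $\cS_\alpha\subseteq[\alpha]^{<\mu}$ to stationarily many $\alpha<\mu^+$ of cofinality $\mu$. Its existence refutes the approachability property at $\mu$ and is closely tied to the variants of internal approachability of Foreman and Todorcevic (see \cite{ForemanTodorcevic}).

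Krueger forced such a sequence on one cardinal at a time and asked about consecutive cardinals. Levine (see \cite{Levine}) handled $\aleph_2$ and $\aleph_3$ together with a version of Mitchell forcing. Jakob (see \cite{Jakob}) then used an infinite product of Levine's posets to prove the two theorems below, which we reprove here.

\begin{mysenx}\label{Thm1}
Let $\kappa_0<\kappa_1<\dots$ be Mahlo cardinals. In some forcing extension, for all $n\in\omega$, $\kappa_n=\aleph_{n+2}$ and $\kappa_n$ carries a disjoint stationary sequence.
\end{mysenx}

\begin{mysenx}\label{Thm2}
The extension in Theorem \ref{Thm1} can be chosen so that, for all $n\in\omega$ and all cardinals $\Theta\geq\aleph_{n+2}$ with $\cf(\Theta)\geq\aleph_{n+1}$, stationarily many $N\in[H(\Theta)]^{\aleph_{n+1}}$ are internally stationary but not internally club.
\end{mysenx}

The condition on $\cf(\Theta)$, which is automatic for regular $\Theta$, is not spelled out in \cite{Jakob}. It is necessary (see Remark \ref{Singular}).

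The proof in \cite{Jakob} first obtains the desired objects from a single factor of the product and then shows that they survive the other factors. The first step rests on Levine's analysis of the quotients of his poset, on Krueger's refinement of Gitik's theorem that a new real makes the ground model costationary, and on the preservation of internally approachable stationary sets by closed forcing. The second step uses a theory of strongly distributive posets, including a game characterization and a strengthening of Easton's lemma. Theorem \ref{Thm2} takes three further arguments with generic extensions of elementary submodels.

We use none of these tools. In our poset, a collapse may depend on the Cohen reals of all earlier blocks as well as those of its own block. Thus the real $c_\alpha$ added at an inaccessible $\alpha$ can steer \emph{all} collapses from $\alpha$ onward at once. One density argument then shows, directly in the final model, that two subsets of $[\alpha]^{<\mu}$ are stationary: the sets from the ground model and the sets which first appear together with $c_\alpha$. The latter form the disjoint stationary sequence, and the two families together give Theorem \ref{Thm2} with no further forcing argument. Only textbook facts are quoted.

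Several ingredients are due to others. The poset is a variant of Mitchell's (see \cite{Mitchell}), with the term ordering analysis of Abraham (see \cite{Abraham}). Placing a Cohen real just before the collapse of each inaccessible and taking $\cS_\alpha$ to consist of new sets is the plan of \cite{Krueger} and \cite{Levine}. The supports are those of \cite{Jakob}, where a similar poset of Unger (see \cite{Unger}) is pointed out. Lemma \ref{Splitting} is a version of the classical tree construction behind the results of Baumgartner--Taylor \cite{BaumgartnerTaylor}, Abraham--Shelah \cite{AbrahamShelah} and Gitik \cite{Gitik} on the size of clubs and the costationarity of the ground model. Lemma \ref{Thin} adapts one direction of \cite[Theorem 6.5]{Krueger} (compare also \cite[Proposition 1.5]{GiltonKrueger}), using a thin set in the spirit of \cite{FriedmanKrueger} and no cardinal arithmetic.

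Section 2 fixes definitions and Section 3 contains two combinatorial lemmas. The forcing is defined in Section 4, and both theorems are proved in Section 5.

\section{Preliminaries}

For background we refer to \cite{Jech} and \cite{Cummings}. Stronger conditions are smaller. Clubs in $[X]^{<\mu}$ are meant in Jech's sense, as cofinal families closed under increasing unions of length ${<}\,\mu$. We regard $[X]^{\mu}$ as a club in $[X]^{<\mu^+}$.

\begin{mydef}
Let $\mu$ be regular and uncountable.
\begin{enumerate}
\item A \emph{disjoint stationary sequence on $\mu^+$} is a sequence $(\cS_\alpha)_{\alpha\in S}$ of pairwise disjoint sets such that $S\subseteq\mu^+\cap\cof(\mu)$ is stationary and each $\cS_\alpha$ is a stationary subset of $[\alpha]^{<\mu}$.
\item A set $N$ of size $\mu$ is \emph{internally stationary} if $N\cap[N]^{<\mu}$ is stationary in $[N]^{<\mu}$, and \emph{internally club} if $N\cap[N]^{<\mu}$ includes a club of $[N]^{<\mu}$.
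\end{enumerate}
\end{mydef}

Let $\kappa$ be regular and uncountable. A poset has the \emph{$\kappa$-covering property} if each set of ordinals of size ${<}\,\kappa$ in the extension is included in a set which has size ${<}\,\kappa$ in the ground model. In that case, every regular cardinal $\geq\kappa$ keeps cofinality $\geq\kappa$. The following is standard.

\begin{myfact}\label{Standard}
Let $\dP$ be $\kappa$-cc and let $\dQ$ be ${<}\,\kappa$-closed.
\begin{enumerate}
\item Each of $\dP$ and $\dQ$ has the $\kappa$-covering property and preserves stationary subsets of $\kappa$.
\item If $\dot x$ is a $\dP$-name for an element of $[\alpha]^{<\kappa}$, there is $b\in[\alpha]^{<\kappa}$ with $\Vdash_{\dP}\dot x\subseteq\check b$.
\item (Easton) $\dP$ is still $\kappa$-cc after forcing with $\dQ$.
\end{enumerate}
\end{myfact}

A \emph{projection} is an order-preserving map $\pi\colon\dP\to\dQ$ with $\pi(1)=1$ such that whenever $q\leq\pi(p)$, some $p'\leq p$ satisfies $\pi(p')\leq q$. The image of a $\dP$-generic filter then generates a $\dQ$-generic filter. The definition immediately gives:

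\begin{myfact}\label{Transfer}
If $\pi\colon\dP\to\dQ$ is a projection and $p$ forces that $\varphi$ holds in the induced extension by $\dQ$, then $\pi(p)\Vdash_{\dQ}\varphi$.
\end{myfact}

\section{Two Combinatorial Lemmas}

The first lemma thins out a wide tree of sets to a binary tree in which each branch can be recovered from the union of the sets along it.

\begin{mylem}\label{Splitting}
Let $\mu<\alpha$ be regular uncountable cardinals. Suppose that sets $a^u\in[\alpha]^{<\mu}$ are given for $u\in\alpha^{<\omega}$, with $\ran(u)\subseteq a^u\subseteq a^v$ whenever $u\subseteq v$. Then there are $u_s\in\alpha^{<\omega}$ and $\xi_s<\alpha$, for $s\in2^{<\omega}$, such that
\begin{enumerate}
\item $u_s\subsetneq u_t$ whenever $s\subsetneq t$,
\item $\xi_s\in a^{u_{s\cat0}}$, but $\xi_s\notin a^{u_t}$ whenever $t\supseteq s\cat1$.
\end{enumerate}
\end{mylem}

\begin{proof}
For $\delta\in\alpha\cap\cof(\omega)$, fix a cofinal map $e_\delta\colon\omega\to\delta$ and let $b_\delta:=\bigcup_{k<\omega}a^{e_\delta\uhr k}$, so that $|b_\delta|<\mu$. For $E\subseteq\alpha\cap\cof(\omega)$, write $E[u]:=\{\delta\in E\;|\;u\subseteq e_\delta\}$. We note:
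\begin{itemize}
\item[$(*)$] If $E[u]$ is stationary and $\eta<\alpha$, there is $v\supsetneq u$ with an entry above $\eta$ such that $E[v]$ is stationary.
\end{itemize}
Indeed, for each $\delta\in E[u]$ above $\eta+1$, some initial segment of $e_\delta$ properly extends $u$ and has an entry above $\eta$. By Fodor's lemma, applied to its length and its entries, this segment is the same for stationarily many $\delta$.

We recursively choose $u_s$ along with a stationary set $E_s=E_s[u_s]$, starting from $u_\emptyset:=\emptyset$ and $E_\emptyset:=\alpha\cap\cof(\omega)$. Given $u_s$ and $E_s$, call an ordinal \emph{available} if it is an entry of some $v\supsetneq u_s$ for which $E_s[v]$ is stationary. By $(*)$, the available ordinals are unbounded in $\alpha$, so we can fix a set $Y$ of $\mu$ many of them. Each $b_\delta$ omits a point of $Y$, and $E_s$ is not a union of $\mu$ nonstationary sets. Hence there is $\xi_s\in Y$ such that
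$$E':=\{\delta\in E_s\;|\;\xi_s\notin b_\delta\}$$
is stationary. Let $u_{s\cat0}$ witness that $\xi_s$ is available and put $E_{s\cat0}:=E_s[u_{s\cat0}]$. By $(*)$, choose $u_{s\cat1}\supsetneq u_s$ such that $E_{s\cat1}:=E'[u_{s\cat1}]$ is stationary.

Then (1) holds and $\xi_s\in\ran(u_{s\cat0})\subseteq a^{u_{s\cat0}}$. If $t\supseteq s\cat1$, pick any $\delta\in E_t\subseteq E_{s\cat1}$. We have $a^{u_t}\subseteq b_\delta$ and $\xi_s\notin b_\delta$, which gives (2).
\end{proof}

The second lemma will take us from Theorem \ref{Thm1} to Theorem \ref{Thm2}.

\begin{mylem}\label{Thin}
Let $(\cS_\alpha)_{\alpha\in S}$ be a disjoint stationary sequence on $\mu^+$. Suppose that $\cO\subseteq[\mu^+]^{<\mu}$ satisfies
\begin{enumerate}
\item $|\cO\cap[\gamma]^{<\mu}|\leq\mu$ for all $\gamma<\mu^+$,
\item $\cO\cap[\alpha]^{<\mu}$ is stationary in $[\alpha]^{<\mu}$ for all $\alpha\in S$.
\end{enumerate}
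If $|X|>\mu$ and $[X]^{<\mu}\subseteq X$, then stationarily many $N\in[X]^\mu$ are internally stationary but not internally club.
\end{mylem}

\begin{proof}
Let $C\subseteq[X]^\mu$ be club. We build an injection $h\colon\mu^+\to X$ in blocks of length $\mu$. Given $h\uhr(\mu\cdot\xi)$, use (1) to choose $N_\xi\in C$ with
$$N_\xi\supseteq h[\mu\cdot\xi]\cup\{h[a]\;|\;a\in\cO\cap[\mu\cdot\xi]^{<\mu}\}$$
and $|N_\xi\smallsetminus h[\mu\cdot\xi]|=\mu$. Then extend $h$ to a bijection from $\mu\cdot(\xi+1)$ onto $N_\xi$.

Since $h$ is injective and the $\cS_\beta$ are disjoint, for each $\xi<\mu^+$ there is at most one $\beta\in S$ with $h(\xi)\in\{h[a]\;|\;a\in\cS_\beta\}$. Call it $f(\xi)$, with $f(\xi):=0$ if there is none. Choose $\alpha\in S$ which is closed under $f$ and satisfies $\mu\cdot\alpha=\alpha$. Then
$$N:=h[\alpha]=\bigcup_{\xi<\alpha}N_\xi\in C,$$
and $a\mapsto h[a]$ carries stationary subsets of $[\alpha]^{<\mu}$ to stationary subsets of $[N]^{<\mu}$.

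Each $a\in\cO\cap[\alpha]^{<\mu}$ is bounded in $\alpha$ because $\cf(\alpha)=\mu$, so $h[a]\in N$. By (2), $N$ is internally stationary. On the other hand, if $a\in\cS_\alpha$ then $h[a]\notin N$, since otherwise $f(\xi)=\alpha$ for some $\xi<\alpha$. So $N$ is not internally club.
\end{proof}

\section{One Mitchell Forcing for the Whole Interval}

From now on, $\kappa_0<\kappa_1<\dots$ are Mahlo cardinals with supremum $\lambda$, and $\kappa_{-1}:=\omega_1$. The intervals $I_n:=[\kappa_{n-1},\kappa_n)$ partition $[\omega_1,\lambda)$. For $\beta\in I_n$, put $\mu_\beta:=\kappa_{n-1}$. Let $S_n$ be the set of $V$-inaccessible cardinals strictly between $\kappa_{n-1}$ and $\kappa_n$.

Let $\dA_\gamma$ be the Cohen forcing of finite partial functions from $\gamma\times\omega$ to $2$, and let $\dA:=\dA_\lambda$. For an $\dA$-generic filter $g$, we write $g_\gamma:=g\cap\dA_\gamma$ and let $c_\gamma\in2^\omega$ be the $\gamma$th Cohen real. Thus $c_\gamma\in V[g_{\gamma+1}]\smallsetminus V[g_\gamma]$.

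As usual, $\Coll(\mu,\beta)$ consists of the partial functions from $\mu$ to $\beta$ of size ${<}\,\mu$. A \emph{$\beta$-term} is a nice $\dA_{\beta+1}$-name for a subset of $\mu_\beta\times\beta$ which is forced to belong to $\Coll(\mu_\beta,\beta)$, as computed in the extension. There are at most $2^{|\beta|}$ many $\beta$-terms. Every $\dA_{\beta+1}$-name for a condition in this collapse is forced to equal a $\beta$-term, and $\emptyset$ is the only $\beta$-term which is forced to be empty.

\begin{mydef}
The poset $\dT$ consists of all functions $q$ on $[\omega_1,\lambda)$ such that
\begin{enumerate}
\item each $q(\beta)$ is a $\beta$-term,
\item the \emph{support} $\{\beta\;|\;q(\beta)\neq\emptyset\}$ meets each $I_n$ in a set of size ${<}\,\kappa_{n-1}$.
\end{enumerate}
We let $q'\leq q$ if $\Vdash_{\dA}q'(\beta)\supseteq q(\beta)$ for all $\beta$.

The poset $\dM$ consists of all pairs $(p,q)$ with $p\in\dA$ and $q\in\dT$. We let $(p',q')\leq_{\dM}(p,q)$ if $p'\supseteq p$ and $p'\Vdash_{\dA}q'(\beta)\supseteq q(\beta)$ for all $\beta$.
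\end{mydef}

An $\dM$-generic filter $G$ induces an $\dA$-generic filter, which we always call $g$. Restricting conditions to the coordinates below $\gamma$ and to those from $\gamma$ onward gives a factorization $\dT\cong\dT_\gamma\times\dT^\gamma$.

\begin{mylem}\label{Basic}\leavevmode
\begin{enumerate}
\item The identity is a projection from the product $\dA\times\dT$ to $\dM$.
\item $\dT^{\kappa_n}$ is ${<}\,\kappa_n$-closed for all $n\geq-1$. In particular, $\dT$ and all $\dT_\gamma$ are countably closed.
\item $\dT_\alpha$ is $\alpha$-cc for every inaccessible $\alpha\leq\lambda$.
\end{enumerate}
\end{mylem}

\begin{proof}
(1) The identity is clearly order-preserving. Suppose that $(p',q')\leq_{\dM}(p,q)$. For each $\beta$, the restriction $p'_\beta$ of $p'$ to $(\beta+1)\times\omega$ already forces $q'(\beta)\supseteq q(\beta)$. Let $q''(\beta)$ be a $\beta$-term which evaluates to $q'(\beta)$ if $p'_\beta$ is in the generic filter and to $q(\beta)$ otherwise. Then $q''\in\dT$, $q''\leq q$ and $(p',q'')\leq_{\dM}(p',q')$.

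(2) Given a descending sequence of length ${<}\,\kappa_n$, take at each coordinate $\beta$ a term for the union. This is a condition because $\mu_\beta\geq\kappa_n$ is regular, both in $V$ and in extensions by Cohen forcing.

(3) Let $\kappa_{n-1}<\alpha\leq\kappa_n$. Supports in $\dT_\alpha$ have size ${<}\,\kappa_{n-1}$, so among any $\alpha$ conditions there are $\alpha$ many whose supports form a $\Delta$-system. The root is bounded in $\alpha$, so there are fewer than $\alpha$ possible restrictions to it. Two conditions with the same restriction are compatible.
\end{proof}

\begin{mylem}\label{Covering}
For all $n\geq-1$, the posets $\dM$, $\dT$ and $\dT_\gamma$ have the $\kappa_n$-covering property and preserve stationary subsets of $\kappa_n$.
\end{mylem}

\begin{proof}
All of them are projections of $\dA\times\dT$, so it suffices to consider this product. Force first with $\dT^{\kappa_n}$, which is ${<}\,\kappa_n$-closed. Next force with $\dT_{\kappa_n}$, which is still $\kappa_n$-cc by Easton's lemma (and trivial if $n=-1$). Finally force with $\dA$, which is ccc in every model. Fact \ref{Standard} (1) applies to each step.
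\end{proof}

\begin{mylem}\label{Cardinals}
For all $n\in\omega$, $\dM$ forces that $\kappa_n=\aleph_{n+2}$ and that $S_n$ is a stationary subset of $\kappa_n\cap\cof(\kappa_{n-1})$.
\end{mylem}

\begin{proof}
By Lemma \ref{Covering}, $\omega_1$ and all $\kappa_n$ remain regular. For $\beta\in I_n$ and $\xi<\beta$, any $\beta$-term can be extended to one which is forced to have $\xi$ in its range. So by density, $\bigcup\{q(\beta)^g\;|\;(p,q)\in G\}$ maps a subset of $\kappa_{n-1}$ onto $\beta$. Hence $\kappa_n=\kappa_{n-1}^+$ in $V[G]$. The set $S_n$ is stationary in $V$ as $\kappa_n$ is Mahlo, and it remains so by Lemma \ref{Covering}. In $V[G]$, each of its elements has size $\kappa_{n-1}$ and, by $\kappa_{n-1}$-covering, cofinality at least $\kappa_{n-1}$.
\end{proof}

\section{Proving the Main Theorems}

Both theorems are consequences of the following result.

\begin{mysen}\label{Key}
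Let $n\in\omega$, $\mu:=\kappa_{n-1}$ and $\alpha\in S_n$. If $G$ is $\dM$-generic, then in $V[G]$ the sets
$$[\alpha]^{<\mu}\cap V\qquad\text{and}\qquad\cS_\alpha:=[\alpha]^{<\mu}\cap\bigl(V[g_{\alpha+1}]\smallsetminus V[g_\alpha]\bigr)$$
are both stationary in $[\alpha]^{<\mu}$.
\end{mysen}

\begin{proof}
Work in $V$. Fix $(p,q)\in\dM$ and an $\dM$-name $\dot C$ for a club in $[\alpha]^{<\mu}$. For $a,b\in[\alpha]^{<\mu}$, say that $q'\in\dT$ \emph{interpolates between $a$ and $b$} if
$$(\emptyset,q')\Vdash_{\dM}\exists x\in\dot C\;(\check a\subseteq x\subseteq\check b).$$

\begin{myclaim}\label{Dense}
For each $a\in[\alpha]^{<\mu}$, the conditions which interpolate between $a$ and some $b\in[\alpha]^{<\mu}$ are dense in $\dT$.
\end{myclaim}

\begin{proof}
Let $q'\in\dT$ and let $H$ be $\dT$-generic with $q'\in H$. By Lemma \ref{Basic} (1), we may regard $\dot C$ as an $\dA$-name in $V[H]$. There, choose an $\dA$-name $\dot x$ for a member of $\dot C$ which includes $a$. Since $\mu$ is regular in $V[H]$ and $\dA$ is ccc, Fact \ref{Standard} (2) gives $b\in[\alpha]^{<\mu}$ with $\Vdash_{\dA}\dot x\subseteq\check b$. By Lemma \ref{Covering}, we can enlarge $b$ to a member of $([\alpha]^{<\mu})^V$. So for some $q''\leq q'$ in $H$, the condition $(\emptyset,q'')$ forces in $\dA\times\dT$ that a member of $\dot C$ lies between $a$ and $b$. By Fact \ref{Transfer}, it forces the same in $\dM$.
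\end{proof}

\begin{myclaim}\label{Tree}
There are $q_s\leq q$, $a_s\in[\alpha]^{<\mu}$ and $\xi_s<\alpha$, for $s\in2^{<\omega}$, such that
\begin{enumerate}
\item[(a)] if $s\subsetneq t$, then $q_t\leq q_s$ and $q_t$ interpolates between $a_s$ and $a_t$,
\item[(b)] $\xi_s\in a_{s\cat0}$, but $\xi_s\notin a_t$ whenever $t\supseteq s\cat1$,
\item[(c)] the conditions $q_s\uhr\alpha$ are pairwise compatible in $\dT_\alpha$.
\end{enumerate}
\end{myclaim}

\begin{proof}
Let $K$ be $\dT_\alpha$-generic with $q\uhr\alpha\in K$. By Lemmas \ref{Basic} and \ref{Covering}, $\alpha$ and $\mu$ are regular in $V[K]$, and $V[K]$ has no new $\omega$-sequences of elements of $V$. So it suffices to find the required objects in $V[K]$, with (a)--(c) interpreted in $V$.

If $D\in V$ is dense in $\dT$ and $q'\in\dT$, then the restrictions $q''\uhr\alpha$ of conditions $q''\leq q'$ in $D$ are dense below $q'\uhr\alpha$. Hence, if $q'\uhr\alpha\in K$, some $q''\leq q'$ in $D$ satisfies $q''\uhr\alpha\in K$. Using this and Claim \ref{Dense}, we recursively choose in $V[K]$ conditions $q^u\in\dT$ and sets $a^u\in([\alpha]^{<\mu})^V$ for $u\in\alpha^{<\omega}$. We start with $q^\emptyset:=q$ and $a^\emptyset:=\emptyset$, and for $v=u\cat\xi$ we require that
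\begin{itemize}
\item $q^v\leq q^u$ and $q^v\uhr\alpha\in K$,
\item $q^v$ interpolates between $a^u\cup\{\xi\}$ and $a^v$.
\end{itemize}
In particular, $a^u\cup\{\xi\}\subseteq a^v$. So Lemma \ref{Splitting} applies in $V[K]$ and yields $u_s$ and $\xi_s$ for $s\in2^{<\omega}$. Put $q_s:=q^{u_s}$ and $a_s:=a^{u_s}$. Then (a) and (b) hold by construction, and (c) holds because $K$ is a filter.
\end{proof}

Now let $\dot r$ be any $\dA_{\alpha+1}$-name for an element of $2^\omega$. For $\beta\in[\omega_1,\lambda)$, let $q^*(\beta)$ be a $\beta$-term such that
$$\Vdash_{\dA}\quad q^*(\beta)=\begin{cases}\bigcup_{s\in2^{<\omega}}q_s(\beta)&\text{if }\beta<\alpha,\\[2pt]\bigcup_{k<\omega}q_{\dot r\uhr k}(\beta)&\text{if }\beta\geq\alpha.\end{cases}$$
Such a term exists. In both cases we have a countable union of pairwise compatible conditions, by (c) and (a) respectively, and in the second case $\dot r$ is an $\dA_{\beta+1}$-name. The support of $q^*$ is included in the union of the countably many supports of the $q_s$. So $q^*\in\dT$ and $(p,q^*)\leq_{\dM}(p,q)$. Moreover,
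$$p'\Vdash_{\dA}\check s\subseteq\dot r\quad\text{implies}\quad(p',q^*)\leq_{\dM}(\emptyset,q_s).$$

Let $G$ be any $\dM$-generic filter containing $(p,q^*)$, and put $r:=\dot r^g$. By the last implication, $(\emptyset,q_{r\uhr k})\in G$ for every $k$. So by (a), there are $x_k\in\dot C^G$ with $a_{r\uhr k}\subseteq x_k\subseteq a_{r\uhr(k+1)}$. Since $\dot C^G$ is closed,
$$a:=\bigcup_{k<\omega}a_{r\uhr k}=\bigcup_{k<\omega}x_k\in\dot C^G.$$

If we take $\dot r$ to name the constant zero sequence, then $a\in V$. If instead we take $\dot r$ to name $c_\alpha$, then $a\in V[g_{\alpha+1}]$, and (b) gives
$$c_\alpha(k)=0\iff\xi_{c_\alpha\uhr k}\in a\qquad(k<\omega).$$
Thus $c_\alpha$ can be recovered recursively from $a$ and the ground model sequence $(\xi_s)_{s\in2^{<\omega}}$. It follows that $a\notin V[g_\alpha]$, so $a\in\cS_\alpha$. Hence, for each of the two sets, some extension of $(p,q)$ forces that it meets $\dot C$.
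\end{proof}

For the remainder of the section, fix an $\dM$-generic filter $G$ and $n\in\omega$, and work in $V[G]$. Let $\mu:=\kappa_{n-1}$. By Lemma \ref{Cardinals}, $\mu=\aleph_{n+1}$ and $\kappa_n=\mu^+=\aleph_{n+2}$.

\subsection{Disjoint Stationary Sequences}

\begin{proof}[Proof of Theorem \ref{Thm1}]
By Lemma \ref{Cardinals}, $S_n$ is a stationary subset of $\mu^+\cap\cof(\mu)$. By Theorem \ref{Key}, $\cS_\alpha$ is stationary in $[\alpha]^{<\mu}$ for each $\alpha\in S_n$. If $\alpha<\beta$ are in $S_n$, then $\cS_\alpha\subseteq V[g_\beta]$ while $\cS_\beta\cap V[g_\beta]=\emptyset$. So $(\cS_\alpha)_{\alpha\in S_n}$ is a disjoint stationary sequence on $\aleph_{n+2}$.
\end{proof}

\subsection{Internally Stationary Sets Which Are Not Internally Club}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Let $\cO:=[\mu^+]^{<\mu}\cap V$. For $\gamma<\mu^+$ we have $(2^{|\gamma|})^V<\kappa_n$, so $|\cO\cap[\gamma]^{<\mu}|\leq\mu$. For $\alpha\in S_n$, the set $\cO\cap[\alpha]^{<\mu}$ is stationary by Theorem \ref{Key}. If $\Theta\geq\mu^+$ and $\cf(\Theta)\geq\mu$, then $[H(\Theta)]^{<\mu}\subseteq H(\Theta)$. Now apply Lemma \ref{Thin} to $(\cS_\alpha)_{\alpha\in S_n}$, $\cO$ and $X:=H(\Theta)$.
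\end{proof}

\begin{mybem}\label{Singular}
Suppose that $\Theta>\mu$ and that $y$ is a cofinal subset of $\Theta$ of size ${<}\,\mu$. No element of $H(\Theta)$ includes $y$, so none of the club many $N\in[H(\Theta)]^\mu$ with $y\subseteq N$ is internally stationary. Theorem \ref{Thm2} therefore covers every $\Theta$ for which its conclusion is possible.
\end{mybem}

\begin{mybem}
The same proofs work for a single block $[\mu,\kappa)$, where $\mu$ is any regular uncountable cardinal and $\kappa>\mu$ is Mahlo. This recovers the additional result of \cite{Jakob} that one Mahlo cardinal suffices to separate internal stationarity from internal clubness in $[H(\Theta)]^\mu$ for all regular $\Theta>\mu$ at once.
\end{mybem}

\section{Open Questions}

Our construction, like those of Krueger, Levine and Jakob, adds many reals. It uses countability in two places: Fodor's lemma is applied to finite sequences in Lemma \ref{Splitting}, and the tree of Claim \ref{Tree} has no limit levels. It therefore leaves untouched the following question from \cite{Jakob}, to which we do not know the answer.

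\begin{myque}
Can $\aleph_3$ carry a disjoint stationary sequence while the continuum hypothesis holds?
\end{myque}

\end{document}
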